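# A one-page proof of the zeta-star correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, and independently Hirose, Murahara and Onozuka, proved that multiple zeta-star values are ordered lexicographically and that every real number greater than 1 is a unique multiple zeta-star value of infinite length. We give a short proof directly from the defining series. It rests on the identity $1+\dots+1=n$ and the inequality $1-1/m\le 1-1/n$ for $m\le n$. A separate section gives short proofs of Li's results on non-integrality and Hausdorff dimension.

## 1. Introduction

For integers $k_i\ge0$ put
$$
\zeta^\star(k_1,\dots,k_r)=\sum_{n_1\ge\dots\ge n_r\ge1}\frac1{n_1^{k_1}\cdots n_r^{k_r}}\in(1,\infty].
$$
Let $\mathcal S$ be the set of nonempty finite sequences of positive integers with $k_1\ge2$. On $\mathcal S$ the series converges, since it is at most $\sum_n n^{-2}(1+\log n)^{r-1}$. Put $\mathcal Z^\star=\zeta^\star(\mathcal S)$.

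Let $\mathcal T$ be the set of infinite sequences of positive integers with $k_1\ge2$, other than
$$\mathbf e=(2,1,1,1,\dots).$$
We write $\mathbf k|r=(k_1,\dots,k_r)$, and we denote concatenation by $(\mathbf k,j)$ or $(j,\mathbf k)$.

On $\mathcal S$, write $\mathbf k\succ\mathbf m$ if $\mathbf k$ properly extends $\mathbf m$, or if $k_j<m_j$ at the first position $j$ where they differ. The second rule also orders $\mathcal T$. It gives the unique order on $\mathcal T$ for which $\mathbf k\succ\mathbf m$ means that $\mathbf k|r\succ\mathbf m|r$ for all large $r$. Both orders are total.

**Theorem** ([L1, Theorems 1.2 and 1.3]; see also [HMO, Theorem 1.4]).

1. *For $\mathbf k,\mathbf m\in\mathcal S$, we have $\mathbf k\succ\mathbf m$ if and only if $\zeta^\star(\mathbf k)>\zeta^\star(\mathbf m)$.*
2. *For every $\mathbf k\in\mathcal T$, the limit $\eta(\mathbf k)=\lim_{r\to\infty}\zeta^\star(\mathbf k|r)$ exists and lies in $(1,\infty)$.*
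3. *The map $\eta:\mathcal T\to(1,\infty)$ is bijective, and $\mathbf k\succ\mathbf m$ if and only if $\eta(\mathbf k)>\eta(\mathbf m)$.*
4. *For every $n\ge1$, the $n$-th derived set of $\mathcal Z^\star$ in the extended real line is $[1,\infty]$.*

### Earlier proofs

The three proofs described below all first establish the *tail identity*
$$
\eta(k_1,\dots,k_{r-1},k_r+1,1,1,\dots)=\zeta^\star(k_1,\dots,k_r) \tag{T}
$$
or its analogue, by expanding a product of geometric series.

- **Li [L1]** derives the order from a multiple integral representation that goes back to Zlobin [Z]. From the order and (T) he obtains a system of nested intervals. He then uses (T) again to show that their lengths tend to zero. The points of $\mathcal Z^\star$ are treated separately.
- **Hirose, Murahara and Onozuka [HMO]** give the simplest earlier proof that I know. They derive the order from (T), and convergence from a known evaluation of zeta-star values (see [OW]). They get surjectivity by proving that the binary parametrization of $\eta$ is continuous. This takes three cases, the last of which uses two iterated telescoping estimates.
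- **Kamano [K]** proves an analogue for polylogarithms with parameter $0<z<1$. He uses an integral representation, the analogue of (T), a lemma on increments and a three-case surjectivity argument.

More recently, Li [L2] has treated the finite sums with bounded $n_1$ by the same nested intervals. His paper [L3] takes the theorem as an input from [L1, HMO].

### What is new

The theorem is known, and the contribution here is the proof. The intervals used below, and the series for their lengths, are Li's. Two observations replace the rest of the argument.

- Allowing a final exponent $0$ gives one formula for all the right endpoints. It is then immediate that the intervals tile, so the order becomes a consequence of the tiling rather than an input to it.
- With $n_1=n$ held fixed, each new entry multiplies the length by at most $1-1/n$, whatever that entry is. This one estimate gives both surjectivity and the divergence at $\mathbf e$.

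The proof uses no integral, product expansion, special value or continuity argument. It does not use (T), and it does not distinguish the points of $\mathcal Z^\star$ from other points. All of it is in Section 2.

## 2. Proof of the theorem

For $\mathbf k=(k_1,\dots,k_r)\in\mathcal S$ put
$$
a(\mathbf k)=\zeta^\star(\mathbf k),\qquad b(\mathbf k)=\zeta^\star(\mathbf k,0),\qquad I(\mathbf k)=\{x\in\mathbb R: a(\mathbf k)<x\le b(\mathbf k)\}.
$$
Here $b(\mathbf k)$ may be infinite. Since $\sum_{m=1}^{n_r}1=n_r$,
$$
b(\mathbf k)=\sum_{n_1\ge\dots\ge n_r\ge1}\frac{n_r}{n_1^{k_1}\cdots n_r^{k_r}}=\zeta^\star(k_1,\dots,k_{r-1},k_r-1). \tag{1}
$$

**Step 1: the intervals tile.** In the series $\zeta^\star(\mathbf k,j)$, the terms with $n_{r+1}=1$ add up to $a(\mathbf k)$. The sum of the other terms is positive, is finite for $j\ge1$, and is at least halved when $j$ increases by 1. Hence
$$
b(\mathbf k)=\zeta^\star(\mathbf k,0)>\zeta^\star(\mathbf k,1)>\zeta^\star(\mathbf k,2)>\cdots\longrightarrow a(\mathbf k). \tag{2}
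$$
By (1), the endpoints of $I(\mathbf k,j)$ are the consecutive terms $\zeta^\star(\mathbf k,j)$ and $\zeta^\star(\mathbf k,j-1)$ of this sequence. Therefore

> $I(\mathbf k,1),I(\mathbf k,2),\dots$ partition $I(\mathbf k)$, from right to left.

Likewise $I(2),I(3),\dots$ partition $(1,\infty)$ from right to left, because $\infty=\zeta^\star(1)>\zeta^\star(2)>\cdots\to1$.

**Step 2: the intervals shrink.** Fix $\mathbf k\in\mathcal T\cup\{\mathbf e\}$. By (1),
$$
b(\mathbf k|r)-a(\mathbf k|r)=\sum_{n\ge1}d_r(n),\qquad\text{where}\quad d_r(n)=\sum_{n=n_1\ge\dots\ge n_r\ge1}\frac{n_r-1}{n_1^{k_1}\cdots n_r^{k_r}}.
$$
Passing from $d_r(n)$ to $d_{r+1}(n)$ replaces the numerator $n_r-1$ by $\sum_{m=2}^{n_r}(m-1)/m^{k_{r+1}}$. This sum has $n_r-1$ terms, each at most $1-1/m\le1-1/n$. Thus
$$
d_{r+1}(n)\le\Bigl(1-\frac1n\Bigr)d_r(n), \tag{3}
$$
so $d_r(n)$ decreases to $0$ for each $n$.

Suppose $\mathbf k\in\mathcal T$. By the definition of $\mathcal T$, there is an $s\ge 1$ with $(k_1,\dots,k_{s-1},k_s-1)\in\mathcal S$. Then $\sum_n d_s(n)\le b(\mathbf k|s)<\infty$ by (1), and dominated convergence gives $b(\mathbf k|r)-a(\mathbf k|r)\to0$. By Step 1 the intervals $I(\mathbf k|r)$ are nested and their left endpoints increase strictly. So $\eta(\mathbf k)$ exists, is finite, and
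$$
\bigcap_{r\ge1}I(\mathbf k|r)=\{\eta(\mathbf k)\}. \tag{4}
$$

Suppose $\mathbf k=\mathbf e$. The terms of $b(\mathbf e|r)$ with $n_1=n$ add up to $1/n$. Indeed, this is clear for $r=1$, and appending a $1$ replaces the numerator $n_r$ in (1) by $\sum_{m=1}^{n_r}m/m=n_r$. Hence, for every $N$,
$$
a(\mathbf e|r)\ge\sum_{n\le N}\Bigl(\frac1n-d_r(n)\Bigr)\longrightarrow\sum_{n\le N}\frac1n\qquad(r\to\infty).
$$
Thus $a(\mathbf e|r)\to\infty$ and $\bigcap_r I(\mathbf e|r)=\varnothing$.

**Step 3: conclusion.** The orders are total, so in parts 1 and 3 it is enough to show that $\succ$ implies $>$.

*Part 1.* If $\mathbf k$ properly extends $\mathbf m$, then $a(\mathbf k)>a(\mathbf m)$ by (2). If they first differ at $j$ and $k_j<m_j$, then Step 1 gives
$$
a(\mathbf m)<b(\mathbf m)\le b(\mathbf m|j)\le a(\mathbf k|j)\le a(\mathbf k).
$$

*Part 2.* This is contained in (4).

*Part 3.* By Step 1, each real $x>1$ lies in $\bigcap_r I(\mathbf k|r)$ for exactly one $\mathbf k\in\mathcal T\cup\{\mathbf e\}$. By Step 2, this says that $x=\eta(\mathbf k)$ for exactly one $\mathbf k\in\mathcal T$. If $\mathbf k\succ\mathbf m$ first differ at $j$, then $I(\mathbf k|j)$ lies to the right of $I(\mathbf m|j)$. So $\eta(\mathbf k)>\eta(\mathbf m)$ by (4).

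*Part 4.* By part 3 and (2), every real $x>1$ is the limit of a strictly increasing sequence in $\mathcal Z^\star\subset(1,\infty)$. The derived set is closed, so it equals $[1,\infty]$, which is its own derived set. $\qquad\blacksquare$

## 3. Complements

Nothing in this section is needed for the theorem.

### 3.1. The tail identity and non-integrality

Identity (T) now follows at once. By (1), $b(k_1,\dots,k_{r-1},k_r+1,1,\dots,1)=\zeta^\star(k_1,\dots,k_r)$ for any number of final ones. By Step 2, these right endpoints tend to the value of $\eta$.

The next result is deduced in [L1] from an evaluation of Ohno and Wakabayashi [OW]. Here is a direct proof, in the spirit of their cyclic sum formula.

**Proposition A** ([L1, Theorem 1.6]). *No element of $\mathcal Z^\star$ is an integer.*

*Proof.* Let $q\ge2$, and let $\mathbf p\in\mathcal T$ be periodic, with period a $2$ followed by $q-2$ ones. This sequence is not eventually equal to 1. By (T) and the injectivity of $\eta$, it suffices to prove that $\eta(\mathbf p)=q$.

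For any infinite sequence $\mathbf k$ of positive integers define, with values in $[0,\infty]$,
$$
h_n(\mathbf k)=\lim_{r\to\infty}\sum_{n\ge n_1\ge\dots\ge n_r\ge1}\frac1{n_1^{k_1}\cdots n_r^{k_r}},\qquad
\Phi(\mathbf k)=\sum_{n\ge2}\frac{h_n(\mathbf k)}{n(n-1)}.
$$
The limit is monotone, $h_1=1$, and $h_n(j,\mathbf k)=\sum_{m\le n}h_m(\mathbf k)/m^j$. Summing over $n$ first gives
$$
\Phi(j,\mathbf k)=1+\sum_{m\ge2}\frac{h_m(\mathbf k)}{m^j(m-1)}.
$$
When $(2,\mathbf k)\in\mathcal T$, monotone convergence also gives $\eta(2,\mathbf k)=1+\sum_{m\ge2}h_m(\mathbf k)/m^2$. Since $\frac1{m^2(m-1)}+\frac1{m^2}=\frac1{m(m-1)}$, we obtain
$$
\Phi(1,\mathbf k)=\Phi(\mathbf k)+1,\qquad \Phi(2,\mathbf k)+\eta(2,\mathbf k)=\Phi(\mathbf k)+2.
$$
Applying these along one period yields $\Phi(\mathbf p)+\eta(\mathbf p)=\Phi(\mathbf p)+q$. Finally $h_n(\mathbf p)\le\eta(\mathbf p)$ for all $n$, so $\Phi(\mathbf p)$ is finite and can be cancelled. $\blacksquare$

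### 3.2. Hausdorff dimension

Following [L1], put $\beta(\mathbf k)=\sum_i2^{-(k_1+\dots+k_i)}$ for finite or infinite $\mathbf k$. Nonterminating binary expansions show that $\beta$ is an order-preserving bijection $\mathcal T\to(0,\frac12)$. So $F=\eta\circ\beta^{-1}$ is an increasing bijection $(0,\frac12)\to(1,\infty)$.

We use three standard facts from [F, Chapters 3 and 9].

- The Hausdorff dimension of a countable union is the supremum of the dimensions of its members.
- A $\theta$-Hölder map multiplies Hausdorff dimension by at most $1/\theta$.
- (Moran–Hutchinson.) The attractor of finitely many contracting similarities with ratios $c_j$, satisfying the open set condition, has the dimension $d$ given by $\sum_j c_j^d=1$.

The next statement can also be deduced from the differentiability results of [HMO]. A weighted form of (3) gives it directly. A related weighted contraction, with binomial weights, is used in [L3].

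**Proposition B.** *For every $A\subset\mathcal T$, we have $\dim_H\eta(A)=\dim_H\beta(A)$.*

*Proof.* For $\mathbf k\in\mathcal S$ let $|\mathbf k|=k_1+\dots+k_r$ and
$$J(\mathbf k)=\bigl(\beta(\mathbf k),\,\beta(\mathbf k)+2^{-|\mathbf k|}\bigr]\cap(0,\tfrac12).$$
This is the $\beta$-image of the sequences in $\mathcal T$ that begin with $\mathbf k$. Hence $F(J(\mathbf k))=I(\mathbf k)$. Write $\ell$ for length.

*Lower bound.* The term $n_1=\dots=n_r=2$ in Step 2 gives $\ell(I(\mathbf k))\ge2^{-|\mathbf k|}=\ell(J(\mathbf k))$. Any two intervals $J(\mathbf k)$ are nested or disjoint, and each point lies in arbitrarily short ones. So every open subinterval of $(0,\frac12)$ is a countable disjoint union of them. It follows that $F^{-1}$ is 1-Lipschitz, and $\dim_H\eta(A)\ge\dim_H\beta(A)$.

*Upper bound.* Fix $0<\theta<1$ and put
$$
M(\mathbf k)=\sum_{n_1\ge\dots\ge n_r\ge1}\frac{(n_r-1)\,n_r^\theta}{n_1^{k_1}\cdots n_r^{k_r}}\ \ge\ \ell(I(\mathbf k)).
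$$
For $j\ge1$, the concavity of $t^\theta$ gives
$$
\sum_{m=2}^n\frac{(m-1)m^\theta}{m^j}\le2^{1-j}\sum_{m=2}^n(m-1)^\theta\le2^{1-j}(n-1)\Bigl(\frac n2\Bigr)^\theta\le2^{-\theta j}(n-1)n^\theta .
$$
Thus $M(\mathbf k,j)\le2^{-\theta j}M(\mathbf k)$.

Fix $\mathbf p=(p_1,\dots,p_s)$ with $(p_1,\dots,p_{s-1},p_s-1)\in\mathcal S$. Since $(n_s-1)n_s^\theta\le n_sn_1^\theta$,
$$M(\mathbf p)\le\sum_n n^{\theta-2}(1+\log n)^{s-1}<\infty.$$
So $\ell(I(\mathbf k))\le C\,2^{-\theta|\mathbf k|}$ for all $\mathbf k$ beginning with $\mathbf p$, where $C$ depends only on $\mathbf p$ and $\theta$.

Let $D=(i2^{-N},(i+1)2^{-N}]$ be a dyadic interval in $J(\mathbf p)$. Its left endpoint is $\beta(\mathbf k)$ for some $\mathbf k$ that begins with $\mathbf p$ and has $|\mathbf k|\le N$. Then $D=\bigcup_{j>N-|\mathbf k|}J(\mathbf k,j)$, so
$$\ell(F(D))\le \frac{C\,2^{-\theta N}}{2^\theta-1}.$$
Given $x<y$ in $J(\mathbf p)$, choose $N$ with $2^{-N-1}<y-x\le2^{-N}$. Then $(x,y]$ is covered by at most two such intervals $D$. Hence $F$ is $\theta$-Hölder on $J(\mathbf p)$.

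The countably many intervals $J(\mathbf p)$ cover $(0,\frac12)$, so $\dim_H\eta(A)\le\theta^{-1}\dim_H\beta(A)$. Now let $\theta\to1$. $\blacksquare$

**Corollary.** *Let $B$ be a set of at least two positive integers, and define $d$ by $\sum_{j\in B}2^{-jd}=1$. Then*
$$\dim_H\eta\bigl(\{\mathbf k\in\mathcal T: k_i\in B\text{ for all }i\}\bigr)=d.$$

*Proof.* The set $K=\beta(B^{\mathbb N})$ satisfies $K=\bigcup_{j\in B}f_j(K)$, where $f_j(x)=2^{-j}(1+x)$. The $\beta$-image of the set in the statement lies in $K$. For any $j\ge2$ in $B$, it contains all but at most one point of $f_j(K)$. By Proposition B, it suffices to show that $\dim_HK=d$.

The intervals $f_j((0,1))$ are disjoint subsets of $(0,1)$, so for finite $B$ this is the Moran–Hutchinson theorem. For infinite $B$, exhaustion by finite subsets gives $\dim_HK\ge d$. Conversely, the intervals $f_{j_1}\circ\dots\circ f_{j_r}([0,1])$ with all $j_i\in B$ cover $K$. Their lengths are at most $2^{-r}$, and the $d$-th powers of the lengths sum to 1. So $\dim_HK\le d$. $\blacksquare$

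The choices $B=\{p,p+1,\dots\}$ and $B=\{p,\dots,q\}$ give parts (i) and (ii) of [L1, Theorem 1.5]. The choice $B=\{1,\dots,q\}$ gives the exact value where part (iii) gives a lower bound. For $q=2$ this value is $\log_2\frac{1+\sqrt5}2$ for both $\eta$ and $\beta$, so the strict inequality suggested in a remark in [L1, Section 4] does not hold. Whenever $B$ omits a positive integer, $d<1$ and the image has Lebesgue measure zero.
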